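# A HELICITY ZERO AND THE SEARCH FOR RIGHT-HANDED $W'$ BOSONS IN $e\gamma$ COLLISIONS

Claude

*Autonomous unpublished manuscript*

**Abstract.** For opposite electron and photon helicities, the Standard Model amplitude of $e^-\gamma\to\nu d\bar u$ vanishes at maximal momentum transfer. A polarized photon beam therefore suppresses the background from left-handed electrons that has limited earlier searches for a right-handed $W'$. We derive the polarized tree-level cross sections in closed form. With 90% beam polarization, 500 fb$^{-1}$ and a 2% systematic error, the mass reach is 1.3, 2.3 and 3.0 TeV at 0.5, 1 and 1.5 TeV colliders. The best earlier projections from $e\gamma$ or $e^+e^-\to\nu\bar\nu\gamma$ with this systematic error are 0.75, 1.1 and 1.5 TeV.

## 1. Motivation

A $W'$ too heavy to be produced can still be seen through its virtual exchange. Godfrey, Kalyniak, Kamal and Leike [1] found that $e^-\gamma\to\nu_e\bar\nu_\mu\mu^-$ is far less sensitive to this exchange than $e^+e^-\to\nu\bar\nu\gamma$ [2,3]. They drew the same conclusion for $e^-\gamma\to\nu d\bar u$.

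With Doncheski, they later showed that $e\gamma\to\nu q+X$ is competitive for a left-handed $W'$ [4]. For a right-handed $W'$ the reach stayed at 0.63–0.75 TeV at a 0.5 TeV collider. Such a boson does not interfere with the Standard Model (SM). Its signal was swamped by the 5% of left-handed electrons in a 90% polarized beam, and polarization was found not to help. To our knowledge these projections have not been superseded.

We show here that the photon helicity removes most of this background. At large momentum transfer the SM needs a left-handed electron *and* a left-handed photon, so that the two beam impurities multiply.

Several ingredients are known. Polarizing both beams was suggested for $e^+e^-\to\nu\bar\nu\gamma$ in [3]. Polarized photons were used for on-shell $W'$ production in [5]. Charged-current scattering was studied on polarized protons in [6] and on unpolarized photons in [7]. Our amplitude is a crossing of the $W\gamma$ amplitude [8] and contains its radiation zero [9], which is different from the zero used here. What we add is the use of the helicity zero against this background, the closed cross sections, and the resulting limits.

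## 2. Calculation

Consider $e^-(p)+\gamma(k)\to\nu(q)+d(p_d)+\bar u(p_u)$ with massless fermions. A charged boson of mass $M$ is exchanged with purely left-handed couplings of SM strength. We stay away from its pole and neglect its width.

Take all momenta outgoing and label $\nu,e,d,\bar u,\gamma$ by $1,\dots,5$. The outgoing charges are
$$(\eta_1,\dots,\eta_4)=(0,\,1,\,-c,\,c-1),\qquad c=1/3 .$$
We write $s_{ij}=\langle ij\rangle[ji]$ and $D_{ij}=s_{ij}-M^2$. The fermion currents are $\ell^\mu=\langle1|\gamma^\mu|2]$ and $h^\mu=\langle3|\gamma^\mu|4]$.

For a left-handed incoming photon choose $\epsilon^\mu=\langle3|\gamma^\mu|5]/(\sqrt2\langle35\rangle)$. Then $h\cdot\epsilon=0$ and leg 3 does not radiate. The remaining contributions are as follows.

- Emission from leg 1 multiplies $\langle1|$ by $\sqrt2\,\eta_1\langle13\rangle/(\langle35\rangle\langle15\rangle)$.
- Emission from leg $j=2,4$ replaces $|j]$ by $\sqrt2\,\eta_j\big(|j]\langle j3\rangle+|5]\langle53\rangle\big)/(\langle35\rangle\langle j5\rangle)$.
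- The $\gamma WW$ vertex gives $2(\eta_3+\eta_4)\big[(p_4\cdot\epsilon)(\ell\cdot h)-(\ell\cdot\epsilon)(h\cdot p_5)\big]/(D_{12}D_{34})$.

With momentum conservation, the sum is, up to a phase,
$$
{\cal M}_{LL}=\sqrt2\,eg^2\frac{\langle13\rangle^2}{\langle35\rangle}\left\{\frac{\eta_1[42]}{\langle15\rangle D_{34}}-\frac{\eta_2[41]}{\langle25\rangle D_{34}}-\frac{\eta_4[12]}{\langle45\rangle D_{12}}+\frac{(\eta_3+\eta_4)[45][12]}{D_{12}D_{34}}\right\}. \tag{1}
$$
The subscripts are the helicities of the incoming electron and photon.

Put $\Delta=s_{35}+s_{45}=-s_{15}-s_{25}$, so that $1/(D_{12}D_{34})=(1/D_{34}-1/D_{12})/\Delta$. Momentum conservation and the Schouten identity give
$$[42]\langle25\rangle+[41]\langle15\rangle=[34]\langle35\rangle,\qquad [41]\Delta+\langle25\rangle[45][12]=[15][34]\langle35\rangle .$$
Hence ${\cal M}_{LL}=-\sqrt2\,eg^2\langle13\rangle^2{\cal B}$, where
$$
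{\cal B}=\frac1\Delta\left\{\frac{(\eta_1s_{25}-\eta_2s_{15})[34]}{\langle15\rangle\langle25\rangle D_{34}}+\frac{(\eta_4s_{35}-\eta_3s_{45})[12]}{\langle35\rangle\langle45\rangle D_{12}}\right\}. \tag{2}
$$

The photon helicity is reversed by exchanging the two kinds of brackets together with $1\leftrightarrow2$ and $3\leftrightarrow4$, each particle keeping its charge. This leaves $|{\cal B}|$ unchanged and turns $\langle13\rangle^2$ into $[24]^2$. With $\hat s=(p+k)^2$ and $Q^2=2p\cdot q$, we obtain
$$
\frac{|{\cal M}_{LR}|^2}{|{\cal M}_{LL}|^2}=\left(\frac{p\cdot p_u}{q\cdot p_d}\right)^2,\qquad 2p\cdot p_u\le 2p\cdot(p_u+p_d)=\hat s-Q^2 . \tag{3}
$$
This is the helicity zero. It holds for the sum of all tree diagrams and for any number of left-handed bosons.

A right-handed $W'$ follows by parity. Its $RR$ amplitude has the unsuppressed form of ${\cal M}_{LL}$. It does not interfere with the SM because the neutrino helicities differ.

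We next integrate over the jet angles. Define $x$ and $y$ by
$$Q^2=xy\hat s,\qquad m^2=(p_d+p_u)^2=\bar xy\hat s,$$
where a bar denotes one minus the variable. In the dijet rest frame, let $\zeta=\sin^2(\theta/2)$, with $\theta$ the angle between the $d$ and the photon. Let $\varphi$ be the azimuth of the $d$ relative to the leptons. Then
$$
N_+\equiv\frac{2q\cdot p_d}{\hat s}=\Big|\sqrt{\bar x\bar y\bar\zeta}-e^{i\varphi}\sqrt{x\zeta}\Big|^2,\qquad
N_-\equiv\frac{2p\cdot p_u}{\hat s}=\Big|\sqrt{xy_{\!}'\bar\zeta}+e^{i\varphi}\sqrt{\bar x\zeta}\Big|^2, \tag{4}
$$
with $y'\equiv\bar y$, and
$$
\hat s^3y\,|{\cal B}|^2=\left|a_s\sqrt{\bar x\bar y}+e^{i\varphi}a_t\sqrt x\,\frac{c-\zeta}{\sqrt{\zeta\bar\zeta}}\right|^2,\qquad a_s=\frac{\hat s}{M^2-m^2},\quad a_t=\frac{\hat s}{M^2+Q^2}. \tag{5}
$$

The moduli of the two terms in (5) are read off from (2). Their relative phase is independent of $c$ and $M$, so it can be fixed at $c=1$, $M\to\infty$. There only the second term of (1) survives, and
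$$|{\cal B}|^2\propto \frac{q\cdot p_u}{\zeta}\propto\frac1\zeta\Big|\sqrt{\bar x\bar y\zeta}+e^{i\varphi}\sqrt{x\bar\zeta}\Big|^2 ,$$
which agrees with (5).

The phase space is $\hat s\,y\,dx\,dy/(128\pi^3)$ times the average over $\zeta$ and $\varphi$. For three colours and two generations,
$$
\frac{d\sigma_\pm}{dx\,dy}=\frac{3\alpha^3}{s_W^4\hat s}F_\pm,\qquad F_\pm=\big\langle N_\pm^2\,\hat s^3y|{\cal B}|^2\big\rangle . \tag{6}
$$
Here $+$ and $-$ stand for equal and opposite beam helicities.

We require both jets to be more than $10^\circ$ from the photon in the $e\gamma$ frame, that is, $k\cdot p_i>\lambda\,p\cdot p_i$ with $\lambda=\tan^25^\circ$. This cuts off the singularities at $\zeta,\bar\zeta=\lambda\bar x/y$. The displacement of the cut is proportional to $\sqrt\lambda\cos\varphi$ and averages out, leaving corrections of order $\lambda<1\%$.

Both $N_\pm$ have the form $N=|A\sqrt{\bar\zeta}-e^{i\varphi}B\sqrt\zeta|^2$, for which
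$$
\langle N^2\rangle_\varphi=A^4\bar\zeta^2+B^4\zeta^2+4A^2B^2\zeta\bar\zeta,\qquad
\langle N^2\cos\varphi\rangle_\varphi=-2AB\sqrt{\zeta\bar\zeta}\,(A^2\bar\zeta+B^2\zeta).
$$
With $L=\ln[y/(\lambda\bar x)]$, the singular $\zeta$ integrals are
$$
\ell_u=\int d\zeta\,(\tfrac13-\zeta)^2\frac{\zeta}{\bar\zeta}=\frac49\Big(L-\frac{17}8\Big),\qquad
\ell_d=\int d\zeta\,(\tfrac13-\zeta)^2\frac{\bar\zeta}{\zeta}=\frac19\Big(L-\frac52\Big).
$$
All others are polynomial. The result is
$$
F_+=\tfrac13a_s^2\,\bar x\bar y(x+\bar x\bar y)^2+a_t^2\,x\big(\ell_ux^2+\tfrac49x\bar x\bar y+\ell_d\bar x^2\bar y^2\big)+\tfrac23a_sa_t\,x^2\bar x\bar y, \tag{7}
$$
$$
F_-=\tfrac13a_s^2\,\bar x\bar y(\bar x+x\bar y)^2+a_t^2\,x\big(\ell_u\bar x^2+\tfrac49x\bar x\bar y+\ell_dx^2\bar y^2\big)-\tfrac23a_sa_t\,x\bar x^2\bar y. \tag{8}
$$
Every term of $F_-$ is at least quadratic in $\bar x,\bar y$, as (3) requires, whereas $F_+$ contains $\ell_ua_t^2x^3$.

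There are three checks.

- The terms proportional to $L$ are the parton model with quark helicity densities $(3\alpha e_q^2/2\pi)L\,\{x^2,\bar x^2\}$.
- Restoring the width in the $a_s^2$ term and summing over decay channels gives the known high-energy limit $\sigma(e_L\gamma\to\nu W)=2\pi\alpha^2/(s_W^2M_W^2)$.
- For $c=1$, eq. (1) gives the squared muon amplitudes of [1], provided the factor printed there as $u^2$ is read as $u'^2$.

The numerical inputs are those of [1]: $M_W=80.33$ GeV, $\alpha=1/128$ and $s_W^2=0.23124$. As in [4], the photons come from laser backscattering, so that $\hat s=zs$, where $\sqrt s$ is the energy of the parent collider. Both electron beams are 90% polarized. The laser is fully polarized, with helicity opposite to that of the converted beam.

Separating the spectrum of [10] into right- and left-handed photons gives
$$
\begin{aligned}
f_R&=\frac{2r}{D}\Big\{0.95\big[1/\bar z-\bar r(1+z)\big]+0.05\,\bar zr\Big\},\\
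f_L&=\frac{2\bar r}{D}\Big\{0.95\,\bar z\bar r+0.05\big[1/\bar z-r(1+z)\big]\Big\},
\end{aligned} \tag{9}
$$
where $r=z/(4.8\,\bar z)\le1$. The constant $D=1.701$ normalizes $f_R+f_L$ to one. Over $z>0.7$,
$$
\int zf_R\,dz=0.311,\qquad \int \frac{f_R}z\,dz=0.512,\qquad \int \frac{f_L}z\,dz=0.0147 . \tag{10}
$$

The two jets determine the kinematics [11,7]. Let $(E_h,p_T,p_z)$ be their total momentum, with $p_z$ along the electron. Then
$$y=\frac{E_h+p_z}{\sqrt s},\qquad Q^2=\frac{p_T^2}{\bar y},\qquad x=\frac{Q^2}{Q^2+m^2},\qquad z=\frac{Q^2}{xys}.$$
No flavour tagging is needed. We count the events with
$$
z>0.7,\qquad 0.70<y<0.98,\qquad 0.68<x<x_1, \tag{11}
$$
where $x_1=0.92$ at $\sqrt s=0.5$ TeV and $x_1=0.96$ at higher energies.

These cuts imply $m\gtrsim99$ GeV and jet energies above $m^2/(4E_h)>10$ GeV. They also imply a missing $p_T$ above $0.096\sqrt s$, which exceeds the cuts used against QCD backgrounds in [4]. The $10^\circ$ cone around the electron contains no singularity, and we do not subtract it. To allow for it, we assign an efficiency of 0.9 to the signal only.

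We consider two models.

**LRM:** a right-handed $W'$ with $g_R=g_L$, light right-handed neutrinos, the SM quark mixing and no $W$–$W'$ mixing, as in [4].

**SSM:** a heavy copy of the SM $W$.

For the LRM both beams are right-handed. Let $I_\pm$ be the integrals of the SM functions $F_\pm$ over (11). In them we set $z$ to its mean value, 0.78, in the ratio $M_W^2/\hat s$. Let $I_S$ be the integral of $F_+$ at $a_s=a_t=1$. The numbers of background and signal events are
$$
B=0.05\,N_0\,(0.512\,I_-+0.0147\,I_+),\qquad
S=\frac{0.9\cdot0.95\cdot0.311\,N_0I_S}{(M_{W'}^2/s+0.6)^2}, \tag{12}
$$
where $N_0=3\alpha^3L_{int}/(s_W^4s)$. At 0.5 TeV and 500 fb$^{-1}$, $N_0=2.08\times10^4$.

Three simplifications in $S$ all lower it. We dropped the left-handed photons. We replaced $a_s$ by the smaller $a_t$ in (7), where all terms are positive. Finally, we replaced $Q^2$ in the propagator by $0.6s$. This exceeds the mean of $Q^2$, so convexity gives a lower bound.

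References [3,4] define one-sided 95% C.L. discovery limits by $\chi^2\ge2.69$. Our event numbers are small, so we use the Poisson form [12],
$$
2\big[(S+B)\ln(1+S/B)-S\big]\ge2.69 , \tag{13}
$$
which is stricter than $S^2/B\ge2.69$.

## 3. Results and Discussion

Table 1 lists the integrals. They were evaluated by hand with the two-point Gauss rule in each variable and cell. The helicity zero is visible in $I_-/I_+$, which falls from 0.2 to 0.01 towards $x=y=1$.

*Table 1. Integrals of (7) and (8), in units of $10^{-3}$.*

| $x$ | $y$ | $I_S$ | $I_+$ (0.5 TeV) | $I_-$ (0.5 TeV) | $I_+$ (1 TeV) | $I_-$ (1 TeV) |
|---|---|---|---|---|---|---|
| 0.68–0.84 | 0.70–0.88 | 23.9 | 66.6 | 13.0 | 67.6 | 12.4 |
| 0.68–0.84 | 0.88–0.98 | 13.3 | 24.7 | 3.08 | 26.0 | 3.20 |
| 0.84–0.92 | 0.70–0.88 | 20.8 | 68.3 | 6.21 | 53.4 | 3.82 |
| 0.84–0.92 | 0.88–0.98 | 11.8 | 19.1 | 0.59 | 18.6 | 0.53 |
| 0.92–0.96 | 0.70–0.88 | 14.3 | – | – | 44.3 | 2.33 |
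| 0.92–0.96 | 0.88–0.98 | 8.2 | – | – | 12.7 | 0.14 |

Inserting the sums in (12) and (13) gives Table 2. Above 1 TeV we reuse the 1 TeV integrals, which slightly overstates $B$. A 2% systematic error increases the variance of $B$ by less than 1%, so our limits hold with or without it.

*Table 2. Discovery limits for the LRM $W'$ with 500 fb$^{-1}$. Masses and energies are in TeV. The last two columns give the best earlier values without and with a 2% systematic error.*

| $\sqrt s$ | $B$ | $S\,(M_{W'}^2/s+0.6)^2$ | $S$ required | **this work** | $e\gamma\to\nu q+X$ [4] | $e^+e^-\to\nu\bar\nu\gamma$ [3,4] |
|---|---|---|---|---|---|---|
| 0.5 | 15.0 | 387 | 6.8 | **1.3** | 0.75 / 0.63 | 1.25 / 0.75 |
| 1.0 | 3.8 | 128 | 3.6 | **2.3** | 1.2 / 1.1 | 1.6 / 1.1 |
| 1.5 | 1.7 | 57 | 2.6 | **3.0** | 1.6 / 1.5 | 1.9 / 1.45 |

With the systematic error assumed in [1], the reach is 1.8 to 2.1 times the best earlier value from either process. For a right-handed $W'$, $e\gamma$ collisions are then the stronger probe.

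Without systematic errors, the gain over the earlier $e\gamma$ limits is a factor 1.8–1.9. The gain over $e^+e^-\to\nu\bar\nu\gamma$ is 1.4–1.6 at the two higher energies, and at 0.5 TeV the two processes are comparable. The $e^+e^-$ limits include the $Z'$ of the model, while ours need only the $W'$. They also assign half the luminosity to right-handed running. Halving ours gives 1.2, 2.1 and 2.7 TeV.

Reference [1] assumed monochromatic photons with 90% polarization. In that setting, at $\sqrt{\hat s}=0.5$ TeV, Table 1 gives $B=32$ and $S=1180/(M_{W'}^2/\hat s+0.7)^2$. The reach is 1.6 TeV.

The gain has two sources. The first is the selection of large $Q^2$, which a jet $p_T$ spectrum mixes with the much more abundant forward scattering. The second is the photon helicity. Averaging over it at 0.5 TeV would raise $B$ from 15 to 55 and roughly halve $S$.

Table 2 uses all tree diagrams and no parton densities. It does not include radiative corrections, detector resolution or reducible backgrounds, and these could be sizeable. The limits depend on them only weakly. Doubling $B$ gives 1.2, 2.1 and 2.8 TeV, and halving $S$ gives 1.1, 1.9 and 2.5 TeV. All of these remain above the earlier limits with systematic errors.

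The limits in Table 2 lie below the direct LHC bound of 6.0 TeV for a $W'$ with SM-strength couplings and an invisible neutrino [13]. The method passes that bound at higher energy. For $\sqrt s=3$ TeV and 5 ab$^{-1}$, eq. (12) gives $B=4.3$ and $S=142/(M_{W'}^2/s+0.6)^2$, and the reach is 7 TeV.

Measuring $Q^2$ also helps for the SSM. Here we offer only an estimate, made in the resolved photon approximation of [4], which includes events with one jet lost and omits the $a_s$ terms.

Take both beams left-handed and keep only the $Lx^3$ term of (7), with $L=6$. This value is on the low side. Leading-order QCD [14] gives effective values of about 10 and 7 for the second and sixth moments of the quark density at $Q^2=10^5$ GeV$^2$. For $t=Q^2/s<0.7$, the photons with $z>0.7$ then give
$$
\frac{dN}{dt}=0.9\cdot0.95\cdot\frac4{27}LN_0\,\frac{0.398-0.850\,t^3}{(t+M_W^2/s)^2}, \tag{14}
$$
where the two constants are $\int f_R\,dz$ and $\int f_R\,z^{-3}dz$ from (9), with the helicities reversed.

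The $W'$ raises this rate by at least the fraction $2(Q^2+M_W^2)/(Q^2+M_{W'}^2)$, whatever the quark densities. As in [4], we use ten equal bins with a 2% error in each, here covering $0.1<t<0.7$. At 0.5 TeV and 500 fb$^{-1}$ this gives
$$\chi^2\simeq\frac{5.9\times10^3}{(M_{W'}^2/s+0.5)^2},$$
and a reach of about 3.4 TeV. The earlier values are 2.6 TeV for $e\gamma\to\nu q+X$ and 1.7 TeV for $e^+e^-\to\nu\bar\nu\gamma$ [4].

The zero (3) is present in $e^-\gamma\to\nu_e\bar\nu_\mu\mu^-$ as well. With two unobserved neutrinos, however, $Q^2$ cannot be reconstructed, and we do not improve on [1] for that channel. For $e^-\gamma\to\nu d\bar u$ we reach the opposite conclusion to [1]. With both beams polarized and a 2% systematic error, this process is about twice as sensitive to the mass of a right-handed $W'$ as the published projections for $e^+e^-\to\nu\bar\nu\gamma$.
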